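\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Finite groups with short Galois orbits]{Prime divisors and character fields of finite groups with short Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group whose Galois orbits on conjugacy classes have length at most $k$. We prove that at most $k^{O(1/\log\log k)}$ prime divisors of $|G|$ exceed the degrees of all alternating composition factors, and that this is best possible up to the implied constant. For solvable $G$, the largest possible degree of the field generated by the character table is $\exp(k^{\Theta(1/\log\log k)})$. For arbitrary finite groups, the orbit lengths on classes do not bound those on irreducible characters, nor conversely.
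\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\zeta_m$ denote a primitive $m$-th root of unity. The group $\mathcal G=\Gal(\Q(\zeta_{|G|})/\Q)$ permutes the irreducible characters of $G$ and, through the power maps, its conjugacy classes. By Brauer's permutation lemma \cite[Theorem 6.32]{Isaacs}, the two actions have the same permutation character. Their common kernel corresponds to the field $\Q(G)$ generated by the character table. We write $f(G)$ for the length of a longest orbit on classes and $f^*(G)$ for the length of a longest orbit on $\Irr(G)$. The rank $\mathfrak r_{\Z}(G)$ of the group of central units of $\Z G$ is at least $f(G)/2-1$, see \cite[Section 2]{BBM}.

Short orbits restrict the structure of $G$. Gow \cite{Gow} proved that a solvable rational group is a $\{2,3,5\}$-group, and Farias e Soares \cite{FS} bounded the prime divisors of the order of a solvable group in terms of its character values. Chillag and Dolfi \cite{CD} showed that these primes are at most $17$ if $f(G)\le2$. Still for solvable groups, Tent \cite{Tent} bounded the primes in terms of $f^*(G)$, and bounded $[\Q(G):\Q]$ when $f(G)\le2$ or $f^*(G)\le2$.

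The non-abelian composition factors of rational groups were found by Feit and Seitz \cite{FeitSeitz}, and Thompson \cite{Thompson} proved that the abelian ones have order at most $11$. Trefethen \cite{Trefethen} treated the non-abelian composition factors when $f^*(G)$ is bounded. Bovdi, Breuer and Mar\'oti \cite{BBM} listed the simple groups with $f(G)\le4$ and estimated the growth of $f(G)$ and $\mathfrak r_{\Z}(G)$ for simple groups.

We consider the question of growth for all finite groups. Symmetric groups are rational, so alternating composition factors must be taken into account. Let $a(G)$ be the largest $n\ge5$ such that $A_n$ is a composition factor of $G$, with $a(G)=1$ if there is no such $n$. Let $w(G)$ be the number of primes greater than $a(G)$ which divide $|G|$.

\begin{theorem}\label{primes}
There is an absolute constant $c_1$ such that the following hold for every finite group $G$ and every $k\ge100$.
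\begin{enumerate}
\item[(i)] If $f(G)\le k$, then $w(G)\le k^{c_1/\log\log k}$.
\item[(ii)] If $f^*(G)\le k$, then $w(G)\le k^{c_1\log\log\log k/\log\log k}$.
\end{enumerate}
\end{theorem}

Thus, if $w=w(G)$ is large, then $f(G)$ and $\mathfrak r_{\Z}(G)$ are at least $w^{c\log\log w}$ for an absolute constant $c>0$. As far as we know, no bound of the form $w(G)\le k^{o(1)}$ was available even for solvable groups. We also obtain bounds for the whole character table.

\begin{theorem}\label{field}
There is an absolute constant $c_2$ such that the following hold for every finite group $G$ and every $k\ge100$, where $a=a(G)$.
\begin{enumerate}
\item[(i)] If $f(G)\le k$, then $\log[\Q(G):\Q]\le a\log(ak)+k^{c_2/\log\log k}$.
\item[(ii)] If $f^*(G)\le k$, then $\log[\Q(G):\Q]\le a\log(ak)+k^{c_2\log\log\log k/\log\log k}$.
\end{enumerate}
\end{theorem}

Part (i) of each theorem is sharp in $k$, apart from the value of the constant. In fact a field of this size can come from a single character.

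\begin{theorem}\label{sharp}
There is an absolute constant $c_3>0$ such that for every sufficiently large $k$ there are metabelian groups $G_1$ and $G_2$ with $f(G_1)\le k$ and $f^*(G_2)\le k$ for which each of
\[
w(G_1),\qquad w(G_2),\qquad \log f^*(G_1),\qquad \log f(G_2)
\]
is at least $k^{c_3/\log\log k}$.
\end{theorem}

We do not know whether the factor $\log\log\log k$ in the two parts (ii) can be removed.

By Theorem \ref{field}, each of $f(G)$ and $f^*(G)$ is bounded in terms of the other and $a(G)$. The conditions $f(G)\le2$ and $f^*(G)\le2$ differ for some groups of order $32$, see \cite[Section 6]{Tent}. They are equivalent if $G$ has equally many rational classes and rational irreducible characters \cite{MV}. Our last theorem shows that there is no comparison at all without $a(G)$.

\begin{theorem}\label{independent}
For every $t\ge1$ there are finite groups $G_1$ and $G_2$ with
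\[
f(G_1)=f^*(G_2)=2\qquad\text{and}\qquad f^*(G_1)=f(G_2)=2^t.
\]
\end{theorem}

As in \cite{Gow,FS,Thompson}, we ask whether every vector in a chief factor of characteristic $p$ is conjugate to its scalar multiples. The difficulty is that irrationalities belonging to different primes have to be collected in one conjugacy class, and the alternating groups show that this is not always possible. We construct a single highly irrational element whose order is divisible by the large prime divisors of $p-1$ for all the ``rational'' primes $p$ at once. The other primes are collected one at a time by passing to centralizers. The upper bounds depend on the classification of finite simple groups.

Section 2 contains the general facts on Galois orbits and the number theory that we need. Section 3 is about linear groups, and the element just mentioned is constructed in Section 4. Abelian composition factors are treated in Section 5 and those of Lie type in Section 6. Section 7 gives the examples for Theorems \ref{sharp} and \ref{independent}. The proofs of Theorems \ref{primes} and \ref{field} are completed in Section 8.

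\section{Background}

All groups are finite, and implied constants are absolute unless stated otherwise. For $g\in G$ let $\pi(g)$ be the set of primes dividing the order $|g|$, and let $g_\ell$ be the $\ell$-part of $g$. An element of a quotient group always has a preimage whose order has the same prime divisors.

Let $\Gamma_G(g)$ be the quotient of $\Aut(\langle g\rangle)$ by the group of automorphisms induced by $N_G(\langle g\rangle)$. It is the regular permutation group induced by $\mathcal G$ on the orbit of the class of $g$. Hence $f(G)=\max_g|\Gamma_G(g)|$.

\begin{lemma}\label{basic}
Let $g\in G$.
\begin{enumerate}
\item[(i)] If $N\trianglelefteq G$, then $\Gamma_{G/N}(gN)$ is a quotient of $\Gamma_G(g)$.
\item[(ii)] If $g=g_1\cdots g_t$ with commuting factors of pairwise coprime orders, then $\prod_i\Gamma_G(g_i)$ is a quotient of $\Gamma_G(g)$.
\item[(iii)] If $g=xy$ with commuting factors of coprime orders, then $|\Gamma_G(g)|$ is divisible by $|\Gamma_G(x)|\,|\Gamma_{C_G(x)}(y)|$.
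\end{enumerate}
\end{lemma}

\begin{proof}
An element conjugating $g$ to $g^j$ does the same to $gN$ and to every power of $g$. This gives (i) and (ii). In (iii), consider the subgroup of $\Aut(\langle x\rangle)\times\Aut(\langle y\rangle)$ induced by $G$. Its projection to the first factor consists of automorphisms induced by $G$, and its intersection with the second factor is the group induced by $C_G(x)$.
\end{proof}

The next lemma recovers some information on classes from a bound on characters.

\begin{lemma}\label{transfer}
Suppose that $f(G)\le k$ or $f^*(G)\le k$. Let $g\in G$ and $\chi\in\Irr(G)$.
\begin{enumerate}
\item[(i)] The groups $\Gamma_G(g)$ and $\Gal(\Q(\chi)/\Q)$ have exponent at most $k$.
\item[(ii)] If $q\notin\pi(g)$ is a prime, then the $q$-part of $|\Gamma_G(g)|$ is at most $k$.
\item[(iii)] Counted with multiplicity, $|\Gamma_G(g)|$ has at most $(\log_2k)^2$ prime factors outside $\pi(g)$.
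\end{enumerate}
\end{lemma}

\begin{proof}
If one of the groups in (i) has exponent $e$, then the common permutation character of $\mathcal G$ has a linear constituent of order $e$. This constituent occurs in some orbit of each action, so $e\le k$.

For (ii) we may assume that $f^*(G)\le k$. Let $\mathcal Q$ be the Sylow $q$-subgroup of $\mathcal G$, and let $\mathcal O$ be the $\mathcal Q$-orbit of the class of $g$. We need $|\mathcal O|\le k$. Put $R=\Z[\zeta_{|G|}]$. By a lemma of Brauer \cite[Section 10.3, Lemma 8]{Serre}, some $R$-linear combination of irreducible characters takes an integer value prime to $q$ at $g$ and vanishes on all other $q$-regular classes. Hence $\sum_{K\in\mathcal O}\theta(K)\notin qR$ for some $\theta\in\Irr(G)$.

The orbits of the stabilizer $\mathcal Q_\theta$ on $\mathcal O$ have a common length, which is a power of $q$, and $\theta$ is constant on each of them. This length must therefore be $1$, and $|\mathcal O|\le|\mathcal Q:\mathcal Q_\theta|\le k$.

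By (i), at most $\log_2k$ distinct primes divide $|\Gamma_G(g)|$. So (iii) follows from (ii).
\end{proof}

Let $\varphi$ be Euler's function, let $\lambda(m)$ be the exponent of $(\Z/m\Z)^\times$, and let $\rad(m)$ be the product of the primes dividing $m$. For a set $\Lambda$ of primes, a \emph{$\Lambda$-number} is a positive integer with all its prime divisors in $\Lambda$.

\begin{lemma}\label{numbers}
Let $m\ge1$, $k\ge100$ and $B\ge1$.
\begin{enumerate}
\item[(i)] We have $m\le2\lambda(m)\rad(m)$ and $\log m=O(\sqrt{\lambda(m)})$.
\item[(ii)] If $|\Lambda|\le B\log k/\log\log k$, then there are at most $k^{O(1/\log\log k)}$ $\Lambda$-numbers up to $k^B$. If $|\Lambda|\le B\log k$, there are at most $k^{O(\log\log\log k/\log\log k)}$. Here the constants depend on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $m/\rad(m)$ divides $2\lambda(m)$. Every prime $\ell$ dividing $m$ satisfies $\ell-1\mid\lambda(m)$, and $\lambda(m)$ has $O(\lambda(m)^{1/3})$ divisors. This proves (i).

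In (ii), the part of a number which is made up of primes at most $\sqrt{\log k}$ can be chosen in at most $(1+B\log_2k)^{\sqrt{\log k}}$ ways. The other part has at most $u=\lceil2B\log k/\log\log k\rceil$ prime factors. So it can be chosen in at most $\binom{|\Lambda|+u}{u}\le(3+3|\Lambda|/u)^u$ ways.
\end{proof}

\section{Linear groups}

In this section $V$ is a non-zero finite vector space over $\F_p$, and $\F_p^\times$ is identified with the group of scalars. For a group $H$ acting linearly on $V$ and $0\ne v\in V$, let $m_H(v)$ be the order of the group $\{\alpha\in\F_p^\times:\alpha v\in Hv\}$.

We call $H\le\GL(V)$ \emph{balanced} if the following hold.
\begin{enumerate}
\item[(B1)] Every $N\trianglelefteq H$ acts faithfully on each irreducible $N$-submodule of $V$.
\item[(B2)] If $\langle z\rangle\trianglelefteq H$, then all eigenvalues of $z$ in $\overline{\F}_p$ have the same multiplicity.
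\end{enumerate}
Primitive irreducible groups are balanced by Clifford's theorem. The proof of the next lemma follows the usual method of finding regular orbits of primitive groups by counting fixed vectors.

\begin{lemma}\label{balanced}
There is an absolute constant $c_0$ with the following property. Let $H\le\GL(V)$ be balanced and $p$-solvable, and put $X=H\F_p^\times$. Let $Z$ be maximal among the abelian normal subgroups of $H$, and put $A=C_H(Z)$. Then $Z$ is cyclic, $V$ is a direct sum of $d$ faithful irreducible $Z$-modules of a common dimension $b$, and one of the following holds.
\begin{enumerate}
\item[(a)] $d\le c_0$ and $|A:Z|\le c_0$.
\item[(b)] Some $E\trianglelefteq H$ has a Sylow subgroup $Q$ such that $N_E(Q)$ is a $\{2,3\}$-group and $0\ne C_V(Q)\ne V$.
\item[(c)] There are a vector $v\ne0$ and normal subgroups $E\le N$ of $X$ such that $E\le H$, both $N/E$ and $Z(E)$ are $\{2,3\}$-groups, and every $g$ in the stabilizer $X_v$ satisfies $g\in N$ and $g^{288}\in E$.
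\end{enumerate}
\end{lemma}

\begin{proof}
By (B1), a non-trivial normal subgroup of $H$ fixes no non-zero vector. In particular $O_p(H)=1$, and the assertions on $Z$ follow from (B1). Put $q=p^b$. Then $|V|=q^d$, $|Z|<q$, and the eigenspaces of $Z$ over $\overline{\F}_p$ have dimension at most $d$. The group $H/A$ permutes these eigenspaces freely, so $|H:A|\le bd$.

Let $F$ be the Fitting subgroup of $A$. The maximality of $Z$ gives $Z(F)=Z$. It also shows that $F$ has class at most $2$, since for class $c\ge3$ the subgroup $Z\gamma_{c-1}(F)$ would be abelian and larger than $Z$. Let $S_1,\dots,S_t$ be the components of $A$. Then $F^*(A)=FS_1\cdots S_t$ is a $p'$-group, and its centralizer in $H$ is $Z$. By (B1) it has a faithful complex irreducible character of degree
\[
e_0e_1\cdots e_t\le d,
\]
where $e_0^2=|F:Z|$ and $e_i\ge2$ is the degree of a faithful irreducible character of $S_i$. In particular $t\le\log_2d$.

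We use two facts on character degrees. If $S_i/Z(S_i)$ is not alternating, then $\log|S_i|$ and $\log|\Aut(S_i)|$ are $O((\log e_i)^2)$, by the bounds of Landazuri and Seitz \cite{LS}. For large $n$, the only non-trivial irreducible character of the double cover of $A_n$ of degree at most $n^{5/3}$ is the deleted permutation character of $A_n$, of degree $n-1$, see \cite{Rasala,Schur}.

There are at most $|\Aut(F/Z)|\,|F/Z|$ automorphisms of $F$ which are trivial on $Z$. Writing $n_i$ for the degrees of the alternating groups among the $S_i/Z(S_i)$, we obtain
\begin{equation}\label{order}
\log|A:Z|=O\Big((\log2d)^3+\sum_i n_i\log n_i\Big).
\end{equation}
If $d$ is bounded, then so is $|A:Z|$, and (a) holds for a suitable $c_0$. So we may assume that $d$ is sufficiently large.

Suppose that some $n=n_i$ exceeds $d^{3/5}$. As $(d^{3/5}-1)^2>d$, there is only one such component $E$, and $E\trianglelefteq H$. Every absolutely irreducible constituent of $E$ on $V$ is faithful and has degree at most $d<n^{5/3}$. Thus $E\cong A_n$, and all these constituents are deleted permutation modules. Choose $r\in\{2,3\}$ such that $n$ is not a power of $r$. A Sylow $r$-subgroup of $A_n$ is intransitive and its normalizer is a $\{2,3\}$-group. So (b) holds.

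Suppose now that all $n_i\le d^{3/5}$. By \eqref{order},
\[
|X|\le q^3d\exp(d^{0.61})\le q^{d^{2/3}}.
\]
For $g\in X$ define $\nu(g)$ by $|V:C_V(g)|=q^{\nu(g)}$. The function $\nu$ is constant on classes, satisfies $\nu(gh)\le\nu(g)+\nu(h)$ and $\nu(g^j)\le\nu(g)$, and equals $d$ on $Z\setminus\{1\}$. Call $g$ \emph{small} if $\nu(g)\le d^{2/3}$. The elements that are not small fix altogether at most $|X|(q^{d-d^{2/3}}-1)<q^d-1$ non-zero vectors. Hence there is $v\ne0$ such that $X_v$ consists of small elements.

Let $E$ be the product of the components with $n_i>d^{3/10}$. There are at most three of them, and $Z(E)$ is a $2$-group. Let $E_0$ be the product of all other components, so that $\log_2|E_0|\le d^{0.31}$. Both $E$ and $E_0$ are normal in $X$.

Let $g$ be small. If $g$ does not centralize $F$, then some $[g,x]$ or $[[g,x],y]$ with $x,y\in F$ is a non-trivial element of $Z$. This gives $d\le4\nu(g)$, which is false. If $[g,x]\ne1$ with $x\in E_0$, then the normal closure of $[g,x]$ in $H$ is generated by at most $\log_2|E_0|$ conjugates and fixes no non-zero vector. This gives $d\le2\nu(g)d^{0.31}$, which is also false. Therefore $g$ lies in $Y=C_X(FE_0)$.

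The group $Z^+=C_Y(E)=Z\F_p^\times$ is central in $Y$. The quotient $Y/EZ^+$ embeds in $\Out(E)$, and so in the group $C_2\wr\mathrm{Sym}(3)$ of exponent $12$. Write $g^{12}=es$ with $e\in E$ and $s\in Z^+$, and let $j$ be prime to $|X|$. An element of an alternating group of order prime to $j$ is conjugate to its $j^2$-th power. So there is $u\in E$ with
\[
s':=(g^{12j^2})^ug^{-12}\in s^{j^2-1}Z(E)\subseteq Z^+.
\]
Since $\nu(s')\le2\nu(g)<d/2$, condition (B2) forces $s'=1$. Thus $s^{j^2-1}\in E$ for all $j$ prime to $|X|$. It follows that $s^{24}\in E$ and $g^{288}\in E$.

Finally, $Y/E$ has a central subgroup whose index is a $\{2,3\}$-number. So it has a normal Hall $\{2,3\}$-subgroup $N/E$. All small elements lie in $N$, and (c) holds.
\end{proof}

We fix an absolute constant $\ell_0\ge\max\{c_0,7\}$ which is also big enough for Lemma \ref{sylow} below. A prime will be called \emph{large} if it exceeds $\ell_0$.

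\begin{proposition}\label{vector}
Let $X$ be $p$-solvable with $\F_p^\times\le X\le\GL(V)$, and let $D\le X$. There is $v\ne0$ such that, for every large prime $\ell$ not dividing $|D|$, the group $\langle D,X_v\rangle$ contains no scalar of order $\ell$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. Throughout, $z$ is a scalar whose order $\ell$ is a large prime not dividing $|D|$. Our choice of $v$ will not depend on $z$. By passing to the group induced on a submodule, we may assume that $V$ is irreducible.

Suppose that $X$ permutes the summands of $V=V_1\oplus\dots\oplus V_n$, where $n>1$. Let $X_1$ be the stabilizer of $V_1$ and $D_1=D\cap X_1$. Induction gives $0\ne w\in V_1$ such that the subgroup $S=\langle D_1,X_w\rangle$ of $X_1$ contains no $z$. Let $t_1=1,t_2,\dots,t_m$ be a left transversal of $D_1$ in $D$, and put $v=\sum_i t_iw$.

An element $g\in X_v$ permutes the vectors $t_iw$, so for each $i$ there is $j$ with $gt_i\in t_jX_w$. Hence both $X_v$ and $D$ preserve the set $DS=\bigcup_i t_iS$ under left multiplication. It follows that $\langle D,X_v\rangle\subseteq DS$. But $z\in X_1$ and $DS\cap X_1=S$, so $z\notin DS$.

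We may now assume that $X$ is primitive, and we apply Lemma \ref{balanced} with $H=X$.

In case (a), $V$ is homogeneous for $Z$. So $X/A$ is cyclic and acts on $Z$ by powers of the map $x\mapsto x^p$. Let $X_0/A$ be its Hall $\ell'$-subgroup. The Sylow $\ell$-subgroup of $Z$ is a Sylow subgroup of $X_0$ because $\ell>c_0$. It is central in $X_0$ because $p\equiv1\pmod\ell$. Thus $X_0$, and hence $X$, has a normal $\ell$-complement $K$. For any $v\ne0$ we have $\langle D,X_v\rangle\le KX_v$, and $X_v$ contains a Sylow $\ell$-subgroup of $KX_v$. As $z$ is central and $z\notin X_v$, we get $z\notin KX_v$.

In case (b), put $Y=N_X(Q)$ and $D_0=N_{ED}(Q)$. The Frattini argument gives $ED_0=ED$, so $\ell$ does not divide $|D_0|$. Induction, applied to the action of $Y$ on $C_V(Q)$, gives $0\ne v\in C_V(Q)$ such that $S=\langle D_0,Y_v\rangle$ contains no $z$. Since $Q$ is a Sylow subgroup of $E_v$, we have $X_v=E_vY_v$, and so $\langle D,X_v\rangle\le ES$. Now $z\in Y$, while $ES\cap Y=N_E(Q)S=S$.

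In case (c), take the given $v$. Then $\langle D,X_v\rangle\le ND$, and $ND/E$ is an $\ell'$-group. If $z\in ND$, then $z\in Z(E)$, which is impossible.
\end{proof}

Recall that $D$ is \emph{abnormal} in $H$ if $h\in\langle D,D^h\rangle$ for all $h\in H$. Every subgroup containing $D$ is then self-normalizing, and the image of $D$ in a quotient of $H$ is abnormal.

\begin{proposition}\label{eigen}
Let $H\le\GL(V)$ be $p$-solvable, and let $D$ be abnormal in $H$. There is $v\ne0$ such that every large prime divisor of $m_H(v)$ divides $|D|$.
\end{proposition}

\begin{proof}
Take $v$ from Proposition \ref{vector} with $X=H\F_p^\times$. Suppose that a large prime $\ell$ divides $m_H(v)$ but not $|D|$. Then $hv=zv$ for some $h\in H$ and some scalar $z$ of order $\ell$, and $z\notin S=\langle D,z^{-1}h\rangle$. The projection $S\times\langle z\rangle\to\langle z\rangle$ is trivial on $D$ and sends $h$ to $z$. So $D$ lies in a proper normal subgroup of $\langle D,h\rangle$, a contradiction.
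\end{proof}

Proposition \ref{eigen} controls the primes dividing $m_H(v)$. The next result will control their powers.

\begin{proposition}\label{powers}
Let $H\le\GL(V)$ be a $p'$-group. Suppose that the Brauer character $\psi$ of $V$ has values in an abelian number field $K$, and that $\Gal(K/\Q)$ has exponent at most $k$. Then there are $v\ne0$ and a divisor $m$ of $m_H(v)$ with
\[
m_H(v)/m=O(k)\qquad\text{and}\qquad[K(\zeta_m):K]=O(1).
\]
\end{proposition}

\begin{proof}
Call $(T,W)$ a \emph{reduction} if $T\le H$, $W$ is a proper non-zero $T$-submodule whose Brauer character has values in $K$, and $m_T(w)=m_H(w)$ for all $0\ne w\in W$. Replacing $H$ by the group that $T$ induces on $W$, we may assume that there is no reduction. Note that for any $M\le H$ the Brauer character of $N_H(M)$ on $C_V(M)$ is $h\mapsto|M|^{-1}\sum_{x\in M}\psi(hx)$, and so has values in $K$.

Suppose that (B1) fails for $N$. Let $M\ne1$ be maximal among the kernels of the irreducible $N$-submodules. For $0\ne w\in C_V(M)$, the kernel of $N$ on the $N$-submodule generated by $w$ is exactly $M$. So the stabilizer of the line $\F_pw$ normalizes $M$, and $(N_H(M),C_V(M))$ is a reduction.

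Suppose that (B2) fails for $z$. Let $\Theta$ be the set of linear characters of $\langle z\rangle$ that have the greatest multiplicity in $\psi$. It is invariant under $H$, under $p$-th powers, and under Galois automorphisms over $K$. The corresponding $H$-submodule has Brauer character
\[
h\mapsto\frac1{|z|}\sum_{\theta\in\Theta}\ \sum_{x\in\langle z\rangle}\theta(x^{-1})\psi(hx),
\]
and gives a reduction.

Thus $H$ is balanced, and Lemma \ref{balanced} applies. In case (b), the stabilizer of a line $\F_pw\le C_V(Q)$ lies in $N_H(Q)E_w$ by the Frattini argument. So $(N_H(Q),C_V(Q))$ is a reduction.

In case (c), let $hv=\alpha v$ with $h\in H$ and $\alpha$ of order $m_H(v)$. Then $(\alpha^{-1}h)^{288}\in H$, so the scalar $\alpha^{288}$ lies in $H$. If $m$ is its order, then $\zeta_m\in K$ and $m_H(v)/m\le288$.

In case (a), let $W$ be a homogeneous component for $Z$, with stabilizer $T$. Then $W$ is a vector space over the field of order $p^b$ generated by $Z$. The group $T$ acts semilinearly, and $A$ is the subgroup acting linearly. In particular $|T:A|\le b$.

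For each $0\ne w\in W$ choose $h\in H$ with $hw=\alpha w$, where $\alpha\in\F_p^\times$ has order $m_H(w)$. Then $h\in T$. Let $n\le b$ be the order of $hA$, and put $m=\gcd(m_H(w),|Z|)$. Since $h^{n|A:Z|}\in Z$, we have $m_H(w)/m\le nc_0$. An element of $Z$ of order $m$ acts as a scalar of order $m$ on each of the $d$ irreducible $Z$-summands of $V$. The group $\Gal(K(\zeta_m)/K)$ permutes the complex lifts of these scalars freely, so $[K(\zeta_m):K]\le d\le c_0$.

If $n=1$ for some $w$, we are done. Otherwise it suffices to show that $b=O(k)$. Every vector of $W$ is now fixed by an element $\alpha^{-1}h$ of $T\F_p^\times$ that induces a non-trivial field automorphism. Such an element fixes at most $|W|^{1/2}$ vectors of $W$. Hence
\[
p\,b\,c_0|Z|\ge|W|^{1/2}\ge p^{b/2},
\]
and so $b=O(1+\log|Z|)$. On the other hand, a generator of $Z$ has at most $bd$ eigenvalues, so $[K(\zeta_{|Z|}):K]\le bc_0$ and $\lambda(|Z|)\le kbc_0$. Lemma \ref{numbers}(i) gives $\log|Z|=O(\sqrt{kb})$. Therefore $b=O(k)$.
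\end{proof}

\section{Abnormal subgroups}

In a solvable group, a Carter subgroup is a natural choice for $D$ in Proposition \ref{eigen}. We imitate Carter's inductive construction \cite{Carter} in an arbitrary group. This requires one fact about simple groups.

\begin{lemma}\label{sylow}
If $\ell_0$ is big enough, then every non-abelian simple group $S$ has a Sylow $r$-subgroup $P\ne1$, for some $r\le5$, such that for every large prime $\ell$ the $\ell$-elements of $N_S(P)$ centralize $P$.
\end{lemma}

\begin{proof}
If $S$ is not of Lie type in characteristic $2$, take $r=2$. By the description of Sylow normalizers in \cite{Kondratev}, $N_S(P)/C_S(P)$ is a $\{2,3,7\}$-group.

In characteristic $2$ take $r=5$ for the Suzuki groups and $r=3$ otherwise. Let $y\in N_S(P)$ be an $\ell$-element. If the rank of $S$ is at most $8$, then $S$ embeds in $\GL(n,\overline{\F}_2)$ with $n$ bounded. The solvable group $P\langle y\rangle$ has odd order, so it has a faithful complex representation of degree $n$. For $\ell>n+1$ its Sylow $\ell$-subgroup is normal, by It\^o's theorem \cite[Theorem 14.6]{Isaacs}. Hence $[P,y]=1$.

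If the rank exceeds $8$, then $S$ is classical, and we may work in the group of simply connected type, defined over $\F_q$ say. Let $e\in\{1,2\}$ be the order of $q$ modulo $3$. By \cite[Theorem 5.14]{Malle}, the normalizer of $P$ lies in the normalizer $N$ of a Sylow $e$-torus. For $e\le2$ the centralizer $T$ of this torus is a maximal torus, and $N/T$ is a Weyl group of classical type. The normalizer of a Sylow $3$-subgroup of such a Weyl group is a $\{2,3\}$-group. Hence $y\in T$, so $[P,y]\le T$ and $[P,y,y]=1$. By coprime action, $[P,y]=1$.
\end{proof}

We say that an $\ell$-element $y\ne1$ is \emph{totally irrational} in $G$ if $y^j$ is conjugate to $y$ only when $j\equiv1\pmod\ell$. In this case $\ell-1$ divides $|\Gamma_G(y)|$. An $\ell$-element with a totally irrational image in a quotient group is itself totally irrational.

\begin{lemma}\label{abnormal}
Let $K\trianglelefteq G$, let $U\ge K$ be abnormal in $G$, and let $u\in U$. There are an abnormal subgroup $D$ of $G$ with $DK=U$ and an element $y\in D\cap uK$ such that $y_\ell$ is totally irrational in $G$ for every large prime $\ell$ which divides $|D|$ but not $|U:K|$.
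\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $K=1$ being trivial. Suppose that $1<N<K$ with $N\trianglelefteq G$. Applying induction to $K/N$ in $G/N$, we get a subgroup $D_1/N$ and an element $y_1N$. A second application, to $N$, $D_1$ and $y_1$, gives $D$ and $y$. The first application takes care of the primes dividing $|D_1:N|$, and the second takes care of the others. So we may assume that $K$ is a minimal normal subgroup.

Suppose that $K$ is an abelian $\ell$-group. If $\ell$ is not large or divides $|U:K|$, take $D=U$ and $y=u$. Otherwise let $R$ be a complement to $K$ in $U$. We may assume that $u\in R$.

If there is $1\ne e\in C_K(R)$, take $D=U$ and $y=ue$. The group $C_G(e)$ contains $U$ and so is self-normalizing. Hence $N_G(\langle e\rangle)=C_G(e)$, and $y_\ell=e$ is totally irrational.

If $C_K(R)=1$, take $D=R$ and $y=u$. We must check that $R$ is abnormal. Let $g\in G$ and $J=\langle R,R^g\rangle$. As $g\in\langle U,U^g\rangle=KJ$, we can write $g=xj$ with $x\in K$ and $j\in J$. Then $R$ and $R^x$ are complements to $J\cap K$ in $J\cap U$, so they are conjugate under $J\cap K$. Since $N_K(R)=C_K(R)=1$, we get $x\in J$, and so $g\in J$.

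Finally, suppose that $K$ is non-abelian. Let $P$ be a Sylow $r$-subgroup of $K$, with $r$ chosen by Lemma \ref{sylow} for its simple factors. Put $G_1=N_G(P)$, $K_1=N_K(P)$ and $U_1=N_U(P)$. The natural isomorphism $G_1/K_1\cong G/K$ carries $U_1/K_1$ to $U/K$. So $U_1$ is abnormal in $G_1$, and we may assume that $u\in U_1$. As $K_1<K$, induction gives $D_1\le G_1$ and $y\in D_1$. Put $D=D_1P$.

Let $g\in G$ and $J=\langle D,D^g\rangle$. Both $P$ and $P^g$ are Sylow subgroups of $J\cap K$, so $gj\in G_1$ for some $j\in J$. Then $gj\in\langle D_1,D_1^{gj}\rangle\le J$. Thus $D$ is abnormal in $G$.

Let $\ell$ be as in the statement. Then $y_\ell$ is totally irrational in $G_1$. It lies in $K_1$, and so it centralizes $P$. The Frattini argument gives
\[
N_G(\langle y_\ell\rangle)=C_K(y_\ell)N_{G_1}(\langle y_\ell\rangle).
\]
Hence $y_\ell$ is totally irrational in $G$.
\end{proof}

\begin{proposition}\label{element}
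Every finite group $G$ has an element $y$ with the following properties.
\begin{enumerate}
\item[(i)] Every $\ell\in\pi(y)$ is large, and $y_\ell$ is totally irrational in $G$.
\item[(ii)] If $G$ is $p$-solvable and $V\ne0$ is a finite $\F_pG$-module, then there is $0\ne v\in V$ such that all large prime divisors of $m_G(v)$ lie in $\pi(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{abnormal} with $K=U=G$, and replace $y$ by the product of its $\ell$-parts for large $\ell$. Then $\pi(y)$ is the set of large primes dividing $|D|$. Now use Proposition \ref{eigen}.
\end{proof}

\section{Abelian composition factors}

In Sections 5, 6 and 8 we assume that $k\ge100$ and that we are in one of two cases:
\begin{enumerate}
\item[(I)] $f(G)\le k$, where we put $s=\log k/\log\log k$;
\item[(II)] $f^*(G)\le k$, where we put $s=\log k$.
\end{enumerate}
A quantity is \emph{admissible} if it is at most $k^{O(1/\log\log k)}$ in case (I), and at most $k^{O(\log\log\log k/\log\log k)}$ in case (II). Fixed powers of $\log k$ are admissible, and so is the sum or product of two admissible quantities. By Lemma \ref{numbers}(ii), if $|\Lambda|=O(s)$, then the number of $\Lambda$-numbers up to $k^{O(1)}$ is admissible.

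\begin{lemma}\label{few}
Let $\Lambda$ be a set of odd primes and $t$ an integer with $0\le t\le|\Lambda|/2$. Suppose that $g\in G$ has odd order and that $2^{-t}\prod_{\ell\in\Lambda}(\ell-1)$ divides $|\Gamma_G(g)|$. Then $|\Lambda|=O(s)$. In case \textup{(I)} we also have $\prod_{\ell\in\Lambda}\ell\le k^4$.
\end{lemma}

\begin{proof}
In case (I), the inequality $(\ell-1)/\sqrt2\ge\ell^{1/4}$ gives $|\Lambda|!\le\prod_{\ell\in\Lambda}\ell\le k^4$. In case (II), Lemma \ref{transfer}(ii) with $q=2$ gives $2^{|\Lambda|/2}\le k$.
\end{proof}

Let $\mathcal A$ be the set of primes $p$ dividing $|G|$ for which $G$ is $p$-solvable.

\begin{lemma}\label{size}
Every $p\in\mathcal A$ satisfies $p\le k^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a chief factor $N/M$ which is a $p$-group and for which $G/N$ is a $p'$-group. Let $V=N/M$ in case (I) and $V=\Irr(N/M)$ in case (II). For all $0\ne v\in V$ we have
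\begin{equation}\label{index}
(p-1)/m_G(v)\le k.
\end{equation}
Indeed, in case (I) the left side is $|\Gamma_{G/M}(v)|$. In case (II) it is at most the length of the Galois orbit of any irreducible character of $G$ over $v$, by Clifford's theorem.

The group induced by $G$ on $V$ is an irreducible $p'$-group. Its Brauer character is therefore a sum of Galois conjugates of some $\chi\in\Irr(G)$. By Lemma \ref{transfer}(i), Proposition \ref{powers} applies with $K=\Q(\chi)$. Together with \eqref{index}, it gives a divisor $m$ of $p-1$ with $(p-1)/m=O(k^2)$ and $[K(\zeta_m):K]=O(1)$. In case (II) we get $\varphi(m)=O(k)$, and the result follows.

In case (I) we get $\lambda(m)=O(k)$. Proposition \ref{element}, Lemma \ref{few} and \eqref{index} give a second divisor $m'$ of $p-1$ with $(p-1)/m'\le k$ and $\rad(m')=O(k^4)$. By Lemma \ref{numbers}(i), $\gcd(m,m')=O(k^5)$. Since $(p-1)/\gcd(m,m')=O(k^3)$, we are done.
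\end{proof}

\begin{proposition}\label{abelian}
The number $|\mathcal A|$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{size}, the odd primes in $\mathcal A$ lie in $O(\log k)$ intervals $(B,2B]$ with $B\ge2$. It is enough to bound $\Pi=\mathcal A\cap(B,2B]$. Note that no member of $\Pi$ divides $p-1$ for any $p\in\Pi$.

Put $t=(\log_2k)^2$. For a $\Pi$-element $g$, let $\delta(g)$ be the number of prime factors of $|\Gamma_G(g)|$ outside $\Pi$, counted with multiplicity. By Lemma \ref{transfer}(iii), $\delta(g)\le t$.

We construct $\Pi$-elements $x_j$ and sets $\Pi_j\subseteq\Pi\setminus\pi(x_j)$ such that $\delta(x_j)\ge j$ and all primes in $\Pi_j$ divide $|C_G(x_j)|$. Start with $x_0=1$ and $\Pi_0=\Pi$.

Given $x=x_j$, put $C=C_G(x)$, and let $y$ be the element of $C$ supplied by Proposition \ref{element}. Put $\Lambda=\pi(y)\setminus\Pi$. Lemmas \ref{basic} and \ref{few}, applied to $x\prod_{\ell\in\Lambda}y_\ell$, show that $|\Lambda|=O(s)$. Let $\Sigma$ be the set of $p\in\Pi_j$ for which $p-1$ has a large prime divisor outside $\Lambda$. By Lemmas \ref{numbers}(ii) and \ref{size}, $|\Pi_j\setminus\Sigma|$ is at most an admissible quantity $R$ which does not depend on $j$. If $\Sigma$ is empty, we stop.

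Otherwise we claim the following.
\begin{enumerate}
\item[$(*)$] If $p\in\Sigma$, then every normal subgroup of $C$ of order divisible by $p$ contains a $p$-element $u$ such that $|\Gamma_C(u)|$ has a prime divisor outside $\Pi$.
\end{enumerate}
To see this, let $\ell\notin\Lambda$ be a large prime dividing $p-1$. Then $\ell\notin\Pi$, so $\ell\notin\pi(y)$. Take a $p$-chief factor of $C$ inside the given normal subgroup. By Proposition \ref{element}(ii) it has a vector $v\ne0$ such that $\ell$ divides $(p-1)/m_C(v)$. By Lemma \ref{basic}(i), any $p$-element lifting $v$ will do.

Let $N$ be minimal among the normal subgroups of $C$ whose order is divisible by all primes in $\Sigma$, and let $N/M$ be a chief factor of $C$. Some $p\in\Sigma$ does not divide $|M|$. Then $N/M$ is an elementary abelian $p$-group, and all other primes in $\Sigma$ divide $|M|$. Choose a $p$-element $u\in N$ as in $(*)$. It has order $p$.

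Let $\Sigma_0$ be the set of primes in $\Sigma\setminus\{p\}$ which do not divide $|C_M(u)|$. The group $M$ is $\Sigma_0$-solvable. So its Hall $\Sigma_0$-subgroups form a single conjugacy class, and every $\Sigma_0$-element of $M$ lies in one of them. Their number is prime to $p$, so $u$ normalizes one of them, say $Q$. Now $C_Q(u)=1$. By Thompson's theorem on fixed-point-free automorphisms of prime order \cite{Thompson59}, $Q$ is nilpotent.

For each $r\in\Sigma_0$ choose an $r$-element $u_r\in M$ as in $(*)$, and conjugate it into $Q$. These elements commute, so Lemma \ref{basic} gives
\[
|\Sigma_0|\le\delta\Big(x\prod_{r\in\Sigma_0}u_r\Big)\le t.
\]

Put $x_{j+1}=xu$ and $\Pi_{j+1}=\Sigma\setminus(\Sigma_0\cup\{p\})$. By Lemma \ref{basic}(iii), $\delta(x_{j+1})\ge j+1$. The primes in $\Pi_{j+1}$ divide the order of $C_M(u)\le C_G(x_{j+1})$, as required.

The construction stops at some $j\le t$, and each step removes at most $R+t+1$ primes. Hence $|\Pi|\le(t+1)(R+t+1)$.
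\end{proof}

\section{Composition factors of Lie type}

Finitely many simple groups contribute only a bounded set of primes, so we may ignore them in this section.

\begin{lemma}\label{liesize}
If $G$ has a composition factor $S$ of Lie type of rank $\rho$ over $\F_q$, then $q^\rho\le k^{O(1)}$.
\end{lemma}

\begin{proof}
The proofs of \cite[Propositions 5.3, 5.5 and 6.1]{BBM} provide a semisimple element $x\in S$ with $|\Gamma_S(x)|\ge q^{c\rho}-1$, where $c>0$ is absolute. Let $S\times\dots\times S$ be a chief factor of $G$. In case (I), consider its element $(x,\dots,x)$. If this is conjugate to its $j$-th power under $G$, then $x$ and $x^j$ are conjugate under $\Aut(S)$. Hence $q^{c\rho}-1\le k|\Out(S)|$.

In case (II), write $S=L/Z(L)$ with $L$ of simply connected type, and let $L^*$ be the dual group. Choose $x$ as above in the simple group $[L^*,L^*]$, whose index in $L^*$ is at most $|\Out(S)|$. A character $\theta$ in the Lusztig series $\mathcal E(L,x)$ is trivial on $Z(L)$, because $x\in[L^*,L^*]$. The Galois automorphism $\zeta\mapsto\zeta^j$ takes this series to $\mathcal E(L,x^j)$; see \cite{GM} for these standard facts. So $\theta$ has at least $(q^{c\rho}-1)/|\Out(S)|$ Galois conjugates. Clifford's theorem, applied to an irreducible character of $G$ over $\theta\times\dots\times\theta$, gives $q^{c\rho}-1\le k|\Out(S)|^2$.

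In both cases the result follows from $|\Out(S)|=O(\rho\log q)$.
\end{proof}

Let $\mathcal P$ be the set of primes $p\ge5$ which are the characteristic of a composition factor of $G$ of Lie type.

\begin{lemma}\label{tori}
Let $p_1,\dots,p_t\in\mathcal P$ be distinct. Let $m_1,\dots,m_t$ be pairwise coprime odd integers greater than $1$ with $m_i\mid p_i-1$. Then there is $g\in G$ such that $|g|$ has the same prime divisors as $m_1\cdots m_t$, and $\prod_i(\varphi(m_i)/2)$ divides $|\Gamma_G(g)|$.
\end{lemma}

\begin{proof}
Let $S$ be a composition factor in characteristic $p_i$. Let $\alpha$ be the highest root of the ambient algebraic group, and let $\omega\in\F_{p_i}^\times$ have order $m_i$. The coroot element $\alpha^\vee(\omega)$ defines an element $h\in S$ of order $m_i$. It is fixed by the standard diagonal, field and graph automorphisms. So its $S$-class is invariant under $\Aut(S)$.

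On the Lie algebra, $h$ has the eigenvalues $\omega^2$ and $\omega^{-2}$ once each, $\omega$ and $\omega^{-1}$ with a common even multiplicity, and otherwise $1$. For $m_i\ge5$ these five values are distinct. Thus $h^j$ can be conjugate to $h$ only if $j\equiv\pm1\pmod{m_i}$. The same is trivially true for $m_i=3$.

In a fixed chief series of $G$, take a factor $N_i/M_i\cong S\times\dots\times S$ and put $h_i=(h,\dots,h)$. The class of $h_i$ in $N_i/M_i$ is $G$-invariant. Therefore $\varphi(m_i)/2$ divides $|\Gamma_{G/M_i}(h_i)|$, and $C_{G/M_i}(h_i)$ maps onto $G/N_i$.

Number the factors from the top down, and put $g_1=h_1$. Given $g_{i-1}\in G/M_{i-1}$, lift it to an element of $C_{G/M_i}(h_i)$ whose order has the same prime divisors. Let $g_i$ be the product of this lift and $h_i$. Finally lift $g_t$ to $G$, again keeping the prime divisors, and apply Lemma \ref{basic}.
\end{proof}

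\begin{proposition}\label{lie}
The number of primes dividing the order of some composition factor of $G$ of Lie type is admissible. Each of them is at most $k^{O(1)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{liesize}, there are $O((\log k)^2)$ possible factors $S$ in each characteristic. Each has $\log|S|=O((\log k)^2)$, and the prime divisors of $|S|$ are at most $q^{O(\rho)}\le k^{O(1)}$. It remains to show that $|\mathcal P|$ is admissible.

Choose a maximal sequence $p_1,\dots,p_t$ in $\mathcal P$ such that each $p_i-1$ has at least two odd prime divisors which divide no $p_j-1$ with $j<i$. Let $m_i$ be the product of all these new odd primes, and let $\Lambda$ be the set of primes dividing $m_1\cdots m_t$. Then $t\le|\Lambda|/2$, so $|\Lambda|=O(s)$ by Lemmas \ref{tori} and \ref{few}.

By maximality, for each $p\in\mathcal P$ the number $p-1$ has at most one odd prime divisor outside $\Lambda$. Let $\Omega$ be the set of primes arising in this way. Distinct members of $\Omega$ arise from distinct $p$. So we can apply Lemma \ref{tori} with the $m_i$ equal to the members of $\Omega\cap(B,2B]$, where $B\ge3$. The numbers $(m_i-1)/2$ lie in $[2,B)$ and are thus prime to $|g|$. By Lemma \ref{transfer}(iii), $|\Omega\cap(B,2B]|\le(\log_2k)^2$. Hence $|\Omega|=O((\log k)^3)$.

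For $p\in\mathcal P$, the number $p-1\le k^{O(1)}$ is a $(\Lambda\cup\{2\})$-number, possibly multiplied by a power of one prime in $\Omega$. The number of such integers is admissible.
\end{proof}

\section{Fibre products}

Let $p_1,\dots,p_t\ge5$ be distinct primes. Let $B_i$ be either $\mathrm{Sym}(p_i)$ or its subgroup $\mathrm{AGL}(1,p_i)$, and let $B_i^+$ be the subgroup of even permutations. Let $g_i\in B_i^+$ be a $p_i$-cycle. For $j$ prime to $p_i$, the element $g_i^j$ is conjugate to $g_i$ in $B_i^+$ precisely when $j$ is a square modulo $p_i$. Also, $B_i^+$ has an irreducible character $\theta_i$ whose field of values is the quadratic subfield of $\Q(\zeta_{p_i})$. It comes from the self-conjugate hook partition in the first case, and has degree $(p_i-1)/2$ in the second.

Put $B=\prod_iB_i$ and $B^+=\prod_iB_i^+$, and let $\mathrm{sgn}\colon B\to\F_2^t$ be the map given by the signs. For a rational $2$-group $P$ with an epimorphism $\eta\colon P\to\F_2^t$, define $\varepsilon\colon B\times P\to\F_2^t$ by $\varepsilon(b,y)=\mathrm{sgn}(b)+\eta(y)$. Let $G(P)$ be the kernel of $\varepsilon$. It has index $2^t$ in $B\times P$ and maps onto $B$.

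\begin{proposition}\label{fibre}
There are metabelian rational $2$-groups $P_1$ and $P_2$, with epimorphisms onto $\F_2^t$, such that $G_1=G(P_1)$ and $G_2=G(P_2)$ satisfy
\[
f(G_1)\le2f(B),\quad f^*(G_1)\ge2^t,\qquad f^*(G_2)\le2f^*(B),\quad f(G_2)\ge2^t.
\]
\end{proposition}

\begin{proof}
Let $P_1$ be the central product of $t$ dihedral groups of order $8$. Choose $\eta$ so that its kernel $N$ is elementary abelian of order $2^{t+1}$. Centralizers in $P_1$ have index at most $2$. So the class of any $g\in G_1$ in $B\times P_1$ splits into $|\F_2^t:\varepsilon(C_{B\times P_1}(g))|\le2$ classes of $G_1$. This gives $f(G_1)\le2f(B\times P_1)=2f(B)$.

Let $\mu\in\Irr(N)$ be non-trivial on $Z(P_1)$. It is rational, and its inertia group in $P_1$ is $N$. Let $\chi\in\Irr(G_1)$ lie over the character $\theta=\theta_1\times\dots\times\theta_t\times\mu$ of $B^+\times N$. If a Galois automorphism $\sigma$ fixes $\chi$, then $\theta^\sigma=\theta^{(b,y)}$ for some $(b,y)\in G_1$. The last factor shows that $y\in N$. Then $b\in B^+$, and so $\theta^\sigma=\theta$. Hence $[\Q(\chi):\Q]\ge[\Q(\theta):\Q]=2^t$.

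Next let $P_2=(\F_2^t\times\F_2^t)\rtimes\langle\tau\rangle$, where the involution $\tau$ interchanges the two factors. Put $\eta((u,v)\tau^i)=u+v$, so that $\ker\eta=C_{P_2}(\tau)$. The element $g=(g_1,\dots,g_t,\tau)$ lies in $G_2$. If $(b,y)\in G_2$ conjugates $g$ to $g^j$, then $y$ centralizes $\tau$. So $b\in B^+$, and $j$ is a square modulo every $p_i$. Hence $f(G_2)\ge2^t$.

Every $\psi\in\Irr(P_2)$ is either linear of order at most $2$, or induced from a character $\mu_1\times\mu_2$ of the base group with $\mu_1\ne\mu_2$. Thus $P_2$ is rational. Moreover $\psi\cdot(\mu\circ\eta)=\psi$ holds for at most two characters $\mu$ of $\F_2^t$, namely $1$ and, in the induced case, $\mu_1\mu_2$.

For $\beta\in\Irr(B)$, the norm of the restriction of $\beta\times\psi$ to $G_2$ is the number of $\mu$ with $(\beta\times\psi)\cdot(\mu\circ\varepsilon)=\beta\times\psi$. So this restriction has at most two irreducible constituents. As $\beta\times\psi$ has at most $f^*(B)$ Galois conjugates, we get $f^*(G_2)\le2f^*(B)$.
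\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Adleman, Pomerance and Rumely \cite[Proposition 10]{APR} proved that there is $c>0$ with the following property: for all large $x$ there is a positive integer $L\le x$ which is divisible by $p-1$ for at least $x^{c/\log\log x}$ primes $p$. Take $x=k/2$, let $p_1,\dots,p_t$ be those of these primes which are at least $5$, and let $B_i=\mathrm{AGL}(1,p_i)$.

Then $B$ is metabelian and $\Q(B)\subseteq\Q(\zeta_L)$, so $f(B)$ and $f^*(B)$ are at most $k/2$. The groups of Proposition \ref{fibre} are metabelian, and their orders are divisible by all the $p_i$. The theorem follows for any positive $c_3<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
Take $B_i=\mathrm{Sym}(p_i)$ in Proposition \ref{fibre}, so that $B$ is rational. Then $G_1$ and $G_2$ are normal subgroups of index $2^t$ in rational groups, and all their Galois orbits have length at most $2^t$. Hence $f^*(G_1)=f(G_2)=2^t$. In particular neither group is rational, so $f(G_1)=f^*(G_2)=2$.
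\end{proof}

\section{Proofs of Theorems \ref{primes} and \ref{field}}

Let $p>a(G)$ be a prime dividing $|G|$. Either $G$ is $p$-solvable, or $p$ divides the order of a composition factor which is sporadic or of Lie type. By Propositions \ref{abelian} and \ref{lie}, $w(G)$ is admissible. This is Theorem \ref{primes}. Lemma \ref{size} and Proposition \ref{lie} also show that $p\le k^{O(1)}$.

The group $\Gal(\Q(G)/\Q)$ acts faithfully both on the classes and on the irreducible characters. It is generated by the images of the groups $(\Z/p^e\Z)^\times$, where $p^e$ runs over the orders of the Sylow subgroups of $G$. Each of these groups has a cyclic $p$-subgroup of index at most $p$. A cyclic $p$-group of permutations has a regular orbit, so the image of this subgroup has order at most $k$. Therefore, with $a=a(G)$,
\[
\log[\Q(G):\Q]\le\sum_{p\,\mid\,|G|}\log(pk)\le a\log(ak)+O(w(G)\log k).
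\]
The last term is admissible, and Theorem \ref{field} follows.

\end{document}
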